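\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Computing lengths of local cohomology over power series rings}
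\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an algorithm for the $F$-module and $D$-module lengths of local cohomology modules of power series rings over a finite field or over $\Fbar$, with support in any ideal generated by polynomials. Nothing is assumed about the singularities. The algorithm builds an \'etale neighbourhood over which all $F$-submodules of the completion are defined, and it recognizes when none is missing. We also prove that the geometric lengths are constructible functions of the point at which one completes.

As an application, we show that $F$-anti-nilpotence and FH-finiteness are decidable for local rings essentially of finite type over $\Fp$.
\end{abstract}

\maketitle

\section{Introduction}

Local cohomology modules of a regular ring $T$ of prime characteristic $p$ are seldom finitely generated, but the Frobenius map makes them finite in other ways. When $T$ is a polynomial or power series ring over a field, Lyubeznik \cite{Lyu} proved that they have finite length, both as $F$-modules and as modules over the ring $D$ of differential operators. Hochster \cite{Hoc} proved that they have only finitely many $F$-submodules. These proofs do not tell us what the lengths are. Over power series rings the lengths are invariants of singularities.

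\begin{defi}[cf.~\cite{NW}]\label{def:GLN}
Let $A$ be a quotient of $T=k[\![x_1,\dots,x_n]\!]$, and let $I_1,\dots,I_s\subseteq T$ be the preimages of ideals of $A$. The \emph{generalized Lyubeznik numbers} of $A$ with respect to these ideals are the lengths of the modules
$\HH^{i_s}_{I_s}\cdots \HH^{i_2}_{I_2}\HH^{n-i_1}_{I_1}(T)$
over the ring of $k$-linear differential operators on $T$.
\end{defi}

Katzman, Ma, Smirnov and Zhang \cite[\S1]{KMSZ} single out as an open problem the determination of the actual lengths of $\HH^i_I(T)$, for polynomial and power series rings $T$. For $i$ equal to the height of $I$, they find the $D$-module length when $T/I$ has an isolated non-$F$-rational point, and the $F$-module length when $T/I$ is $F$-pure and quasi-Gorenstein. In other cases they give bounds; see also \cite{HW}. On the algorithmic side, one can find the compatibly split subvarieties of a Frobenius splitting \cite{KS}, the prime annihilators of Frobenius stable submodules \cite{KZ}, and the ideals fixed by a Cartier map on a polynomial ring over a finite field \cite{BK}.

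The last of these algorithms rests on a degree bound for generators, and no such bound is available for power series. Completion also creates new submodules. A simple $D$-module need not stay simple \cite{KMSZ}, and Chua \cite{Chu} recently showed that a Cartier module on which every stable submodule is mapped onto itself can lose this property upon completion.

In this paper we solve the problem of \cite{KMSZ} in its algorithmic form, over finite ground fields. Let $S$ be a polynomial ring over a finite field and let $\cM$ be any $F$-finite $F$-module over $S$, for example an iterated local cohomology module. We prove the following.
\begin{enumerate}
\item[(a)] One can list all $F$-submodules, and compute a $D$-module composition series, of $\cM$ and of its base change to the completion or strict completion of $S$ at any prime (Theorem \ref{thm:lengths}).
\item[(b)] Generalized Lyubeznik numbers at closed points of schemes of finite type over a finite field or over $\Fbar$ are computable (Corollary \ref{cor:GLN}).
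\item[(c)] The lengths over the strict completions are constant on the strata of a finite, computable partition of $\Spec S$ (Theorem \ref{thm:constructible lengths}).
\item[(d)] $F$-anti-nilpotence and FH-finiteness of local rings essentially of finite type over $\Fp$ are decidable (Theorem \ref{thm:antinilpotent}).
\end{enumerate}
The main step is Theorem \ref{thm:descent}, a finite criterion which guarantees that completion creates nothing new. We do not give a closed formula for the lengths, and we make no claims about efficiency.

\section{Cartier modules and base change}\label{sec:cartier}

This section collects the language of Cartier modules, following \cite{BB}. All commutative rings are Noetherian, of characteristic $p$ and $F$-finite, hence excellent \cite{Kun}. We write $q=p^e$, we write $F^e_*$ for restriction of scalars along the $e$th Frobenius map, and $k(Q)$ is the residue field at a prime $Q$.

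\begin{defi}
A \emph{Cartier module of level $e$} over $R$ is a finitely generated $R$-module $M$ with an additive map $\kappa:M\to M$ such that $\kappa(r^qm)=r\kappa(m)$. A submodule $N$ is \emph{stable} if $\kappa N\subseteq N$ and \emph{pure} if $\kappa N=N$. The poset of pure submodules is denoted $\Lambda(M)$. We call $M$
\begin{enumerate}
\item[(a)] \emph{nilpotent} if $\kappa^jM=0$ for some $j$,
\item[(b)] \emph{reduced} if no nonzero stable submodule is nilpotent,
\item[(c)] \emph{simple} if it is nonzero and reduced, and its only stable submodules are $0$ and $M$.
\end{enumerate}
\end{defi}

\begin{thm}[{\cite[Proposition 2.14 and Corollary 4.20]{BB}}]\label{thm:BB}
The chain $M\supseteq\kappa M\supseteq\kappa^2M\supseteq\cdots$ stabilizes, and $\Lambda(M)$ is finite.
\end{thm}

We write $\underline{M}$ for the stable value of this chain. For a submodule $N$ we write $N^\star=\sum_{j\ge0}\kappa^jN$ for the smallest stable submodule containing it; this is the $\star$-closure of \cite{KZ}.

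Let $F^!M=\Hom_R(F^e_*R,M)$, regarded as a module over $F^e_*R\cong R$. The \emph{adjoint} of $\kappa$ is the linear map $M\to F^!M$ which sends $m$ to $r\mapsto\kappa(rm)$. Let $\Nil_j(M)$ be the kernel of the adjoint of $\kappa^j$. Then $\Nil_{j+1}(M)=\{m\mid\kappa(Rm)\subseteq\Nil_j(M)\}$, so this ascending chain stops at its first repetition. Its union $\Nil(M)$ is the largest nilpotent stable submodule. In particular, $M$ is reduced if and only if the adjoint of $\kappa$ is injective.

For $N\in\Lambda(M)$ we put
$$M\langle N\rangle=(M/N)/\Nil(M/N),$$
which is reduced. Taking images gives an isomorphism of posets
\begin{equation}\label{eq:interval}
\{N_1\in\Lambda(M)\mid N_1\supseteq N\}\longrightarrow\Lambda(M\langle N\rangle).
\end{equation}
The inverse takes the preimage and then applies $\underline{(-)}$.

A minimal nonzero pure submodule of a reduced module is simple. So if $N\subsetneq N_1$ are adjacent in $\Lambda(M)$, the image of $N_1$ in $M\langle N\rangle$ is simple. We call these images the \emph{composition factors} of $M$.

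For every ideal $J$ the submodule $(0:_MJ)$ is stable. Hence a simple module $C$ has exactly one associated prime $Q$, and $QC=0$. The Cartier module $C_Q$ over $k(Q)$ is again simple, and its dimension is called the \emph{rank} of $C$.

We call a ring map $R\to R'$ \emph{relatively perfect} if it is flat and $R'\otimes_RF_*R\to F_*R'$ is bijective. Localizations, \'etale maps, henselizations, strict henselizations and completions are relatively perfect. The property is preserved by composition and by passing to $R/J\to R'/JR'$. The next lemma is the form we need of the compatibility of Frobenius roots and $\star$-closures with localization and completion (cf.~\cite[Section 4]{KMVZ}).

\begin{lem}\label{lem:base change}
Let $R\to R'$ be relatively perfect, and write $(-)'=R'\otimes_R(-)$. For a Cartier module $M$, the rule $\kappa(s^q\otimes m)=s\otimes\kappa(m)$ makes $M'$ a Cartier module, and the following hold.
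\begin{enumerate}
\item[(a)] For every submodule $N$ we have $\kappa(N')=(\kappa N)'$ and $(N')^\star=(N^\star)'$.
\item[(b)] The adjoint for $M'$ is the base change of the adjoint for $M$, and $\Nil(M')=\Nil(M)'$.
\item[(c)] The map $\Lambda(M)\to\Lambda(M')$ is an embedding of posets if $R'$ is faithfully flat, and it is onto if $R'$ is a localization.
\end{enumerate}
\end{lem}

\begin{proof}
We have $F^e_*(M')=R'\otimes_RF^e_*M$, and the new structure map is $1\otimes\kappa$. This gives (a). Part (b) follows from flatness, because $F^e_*R$ is finitely presented. The first half of (c) is clear. If $R'$ is a localization and $L\in\Lambda(M')$, then the preimage $N\subseteq M$ of $L$ is stable, and $(\underline{N})'=L$ by (a).
\end{proof}

\section{Pure submodules over finitely generated algebras}

In this section $R$ is a finitely generated $\Fp$-algebra. Such algebras and their finitely generated modules are given by presentations. Kernels, associated primes, images of morphisms and normalizations can then be computed (cf.~\cite{Sei,GTZ,dJ}), and we use this freely.

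Write $R$ as a quotient of $S=\Fp[x_1,\dots,x_n]$, and write a Cartier module $M$ as a quotient of $S^\alpha$. Let $\Phi^e$ send $x_1^{a_1}\cdots x_n^{a_n}$ to $\prod_ix_i^{(a_i+1)/q-1}$ if these exponents are integers, and to $0$ otherwise. It generates $\Hom_S(F^e_*S,S)$ over $F^e_*S$. Since $F^e_*S$ is free, $\kappa$ lifts to a map $v\mapsto\Phi^e(Uv)$ on $S^\alpha$ for some matrix $U$. This matrix is how $\kappa$ is given to our algorithms.

One can compute $\kappa N$ and $\Nil(M)$ from $U$. One can also compute $R'\otimes M$ for an \'etale $R$-algebra $R'$, by writing elements of $R'$ as $R$-linear combinations of $q$th powers.

The following degree bound goes back to Anderson \cite{And}; for ideals it is used in the same way in \cite{BK}.

\begin{prop}\label{prop:global}
Let $d$ bound the degrees of the entries of $U$. Every pure submodule of $M$ is generated by images of vectors of degree at most $d/(q-1)$. Consequently, one can list $\Lambda(M)$, and $\Lambda(M_P)$ for any prime $P$.
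\end{prop}

\begin{proof}
The module $\kappa(Sv)$ is generated by the vectors $\Phi^e(x^aUv)$ with all $a_i<q$. These have degree at most $(\deg v+d)/q$. If a pure submodule $N$ is generated in degrees at most $\delta$, then $N=\kappa^jN$ is generated in degrees at most $\delta/q^j+d/(q-1)$. Degrees are integers, so taking $j$ large proves the bound.

There are finitely many vectors of bounded degree, so there are finitely many submodules to test for purity. The statement about $M_P$ follows from Lemma \ref{lem:base change}(c).
\end{proof}

\section{Generic fibres and their solution algebras}\label{sec:generic}

We now study Cartier modules at the generic point of their support, where they are governed by Galois theory.

\begin{notation}\label{not:generic}
Let $K$ be a field and let $Y$ be a reduced Cartier module of level $e$ and dimension $r$ over $K$. Fix a nonzero Cartier map $\kappa_0$ of level $e$ on $K$. Put $H=\Hom_K(Y,K)$, and write $Z^\perp\subseteq H$ for the annihilator of a subspace $Z\subseteq Y$.
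\end{notation}

The adjoint $Y\to F^!Y$ is an injective map between spaces of dimension $r$, so it is bijective. Similarly, composition with $\kappa_0$ is a bijection $H\to\Hom_K(F^e_*Y,K)$. So there is a unique map $\varphi:H\to H$ with
$$\kappa_0\circ\varphi(h)=h\circ\kappa .$$
It is additive and satisfies $\varphi(ah)=a^q\varphi(h)$.

\begin{lem}\label{lem:perp}
For a subspace $Z\subseteq Y$, the subspace of $Y$ annihilated by $\varphi(Z^\perp)$ is $\{y\mid\kappa(Ky)\subseteq Z\}$, and it has the same dimension as $Z$. In particular, $Z$ is stable if and only if $\varphi(Z^\perp)\subseteq Z^\perp$.
\end{lem}

\begin{proof}
As $\kappa_0\neq0$, we have $\varphi(h)(y)=0$ if and only if $\kappa_0(\varphi(h)(Ky))=0$, that is, $h(\kappa(Ky))=0$. This proves the first assertion. Taking $Z=0$ shows that $\varphi(H)$ spans $H$. Hence $\varphi$ takes bases to bases, and the rest follows.
\end{proof}

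Let $K^s$ be a separable closure of $K$, and let $\Sol(Y)$ be the set of vectors of $K^s\otimes H$ fixed by $\varphi$. By Lang's theorem (cf.~\cite[Proposition 4.1.1]{Kat}) it is an $\mathbb{F}_q$-space of dimension $r$, and $K^s\otimes_{\mathbb{F}_q}\Sol(Y)=K^s\otimes_KH$. Applying this to $\varphi$-stable subspaces, and using Galois descent for the converse, we obtain a bijection
\begin{equation}\label{eq:galois}
\{\text{stable subspaces of }Y\}\longleftrightarrow\{\text{Galois stable $\mathbb{F}_q$-subspaces of }\Sol(Y)\}.
\end{equation}
It sends $Z$ to $\Sol(Y)\cap(K^s\otimes Z^\perp)$.

\begin{defi}
Let $W$ be the matrix of $\varphi$ in some basis of $H$. The \emph{solution algebra} of $Y$ is
$$\cE(Y)=K[z_1,\dots,z_r]/(z^{[q]}-W^{-1}z),$$
where $z^{[q]}$ is the column vector with entries $z_i^q$.
\end{defi}

This is a finite \'etale $K$-algebra whose set of $K^s$-points is $\Sol(Y)$. Its field factors correspond to the Galois orbits on $\Sol(Y)$. One of them is $K$, given by the zero vector. Let $K\to K'$ be relatively perfect and give $K'$ the base change of $\kappa_0$. Then $\cE(K'\otimes Y)=K'\otimes\cE(Y)$.

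\begin{lem}\label{lem:generic descent}
Let $K\to K'$ be a relatively perfect field extension such that $K'\otimes_KE$ is a field for every field factor $E$ of $\cE(Y)$. Then every stable subspace of $K'\otimes Y$ is $K'\otimes Z$ for a stable subspace $Z\subseteq Y$.
\end{lem}

\begin{proof}
The hypothesis says that the absolute Galois groups of $K$ and $K'$ have the same orbits on $\Sol(Y)$. A subspace is Galois stable exactly when it is a union of orbits. Now apply \eqref{eq:galois} over both fields.
\end{proof}

To get from the generic fibre back to the module we use a standard length argument. What matters here is that $c$ is chosen before the base change.

\begin{lem}\label{lem:c}
Let $M$ be a Cartier module over a domain $A$, with reduced generic fibre. There is a nonzero $c\in A$ with the following property. If $A\to A'$ is relatively perfect, $A'$ is a domain, and $L\subseteq M'$ is a stable submodule with $M'/L$ torsion, then $c^jM'\subseteq L$ for some $j$.
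\end{lem}

\begin{proof}
The adjoint is generically bijective. Choose $c$ such that $A_c$ is regular and the adjoint for $M_c$ is bijective. Then $F_*A'_c$ is flat over $A'_c$, so $A'_c$ is regular and $F^!$ is exact over it. By Lemma \ref{lem:base change}(b), the adjoint $C\to F^!C$ for $C=(M'/L)_c$ is onto.

Suppose that $C\neq0$, and localize at a minimal prime of its support. This prime has height $h\geq1$, and $C$ now has finite nonzero length. Over a regular local ring $F^!C$ is isomorphic to the Frobenius pullback of $C$. Its length is therefore $q^h$ times that of $C$, which contradicts surjectivity.
\end{proof}

\section{Pure submodules of the completion}\label{sec:completion}

This section contains the criterion on which all our algorithms depend. We treat two kinds of completion together.

\begin{notation}\label{not:T}
Let $P$ be a prime of $R$. We write $\widehat{R}_P$ for the completion of $R_P$. We write $\widetilde{R}_P$ for the completion of its strict henselization, and call it the \emph{strict completion}. Let $T$ be either of these rings, let $\ell$ be its residue field, and put $M_T=T\otimes_RM$.

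A \emph{neighbourhood} of $P$ is an \'etale $R$-algebra $R'$ with a prime $P'$ over $P$. When $T=\widehat{R}_P$ we also require $k(P')=k(P)$. In both cases $T$ is the same kind of completion of $R'$ at $P'$.
\end{notation}

Let $B=\prod_iB_i$ be a finite $R$-algebra which is a product of normal domains. We say that $B$ is \emph{split at $P$} if every $\ell\otimes_RB_i$ has at most one prime ideal. In that case
\begin{equation}\label{eq:domain}
T\otimes_RB_i\ \text{ is a domain or zero.}
\end{equation}
Indeed, this ring is normal because $R\to T$ is regular, and it has at most one maximal ideal because it is finite over $T$.

\begin{lem}\label{lem:split}
Let $R$ be a finitely generated $\Fp$-algebra. Given finitely many algebras $B$ as above, one can compute a neighbourhood $(R',P')$ such that every $R'\otimes B$ is split at $P'$.
\end{lem}

\begin{proof}
If $T=\widetilde{R}_P$, we first enlarge the residue field. Choose a finite Galois extension of $k(P)$ which contains the separable closure of $k(P)$ in each residue field of each $k(P)\otimes B$. Realize it as the residue field of a neighbourhood, by adjoining a root of a monic polynomial and localizing. So in both cases we may assume that the primes of $k(P)\otimes B$ and of $\ell\otimes B$ correspond.

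Next we lift each primitive idempotent $\epsilon$ of $k(P)\otimes B$, in the usual way. Let $b\in B_P$ map to $\epsilon$. Then $b^2-b\in PB_P$, so $b$ is a root of a monic $g\in R_P[t]$ whose reduction is $t^i(t-1)^i$ for some $i\ge1$. Consider the algebra which represents factorizations $g=g_0g_1$ into monic polynomials of degree $i$. It is \'etale at the rational point $g_0=t^i$, $g_1=(t-1)^i$, because the resultant is a unit there. Near this point $u_0g_0+u_1g_1=1$ for suitable polynomials $u_0,u_1$, and $(u_0g_0)(b)$ is an idempotent lifting $\epsilon$.

Doing this for all $\epsilon$ and clearing denominators gives $(R',P')$. The ring $R'\otimes B$ is normal, and its idempotents separate the primes over $P'$. So it is split at $P'$.
\end{proof}

\begin{defi}\label{def:settled}
Let $M$ be a Cartier module over $R$. For $N\in\Lambda(M)$ and $Q\in\Ass M\langle N\rangle$ put
$$Y(N,Q)=\big(0:_{M\langle N\rangle}Q\big)_Q ,$$
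a reduced Cartier module over $k(Q)$. Let $B(N,Q)$ be the integral closure of $R/Q$ in $\cE(Y(N,Q))$; it depends on a choice of $\kappa_0$. We say that $M$ is \emph{settled at $P$} if, for each of the finitely many pairs $(N,Q)$ with $Q\subseteq P$, the algebra $B(N,Q)$ is split at $P$ for some choice of $\kappa_0$.
\end{defi}

By Lemma \ref{lem:base change} this is a property of $M_P$.

\begin{thm}\label{thm:descent}
If $M$ is settled at $P$, then $\Lambda(M_P)\to\Lambda(M_T)$ is an isomorphism.
\end{thm}

\begin{proof}
We may assume that $R$ is local with maximal ideal $P$. By Lemma \ref{lem:base change}(c) only surjectivity needs proof. Let $L\in\Lambda(M_T)$, and let $N$ be the largest pure submodule of $M$ with $N_T\subseteq L$. Suppose that $L\neq N_T$.

Put $\overline{M}=M\langle N\rangle$. Then $\overline{M}_T=M_T\langle N_T\rangle$ is reduced, and the image of $L$ in it is pure and nonzero. So this image contains a simple submodule $L_0$. We shall find a submodule $N_1\subseteq\overline{M}$ with $(N_1)_T=L_0$. By faithful flatness $N_1$ is then pure and nonzero, and through \eqref{eq:interval} this contradicts the maximality of $N$.

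Let $\fQ$ be the associated prime of $L_0$ and let $Q=\fQ\cap R$. By flatness, $Q\in\Ass\overline{M}$ and $\fQ\in\Ass(T/QT)$ \cite[Theorem 23.2]{Mat}. Write $A=R/Q$, $K=k(Q)$, $Y=Y(N,Q)$ and $B(N,Q)=\prod_iB_i$. Each $B_i$ contains $A$, so $T\otimes B_i$ contains $T/QT$ and is a domain by \eqref{eq:domain}. Hence $\fQ=QT$.

Let $K'=k(\fQ)$, and let $E_i$ be the fraction field of $B_i$. The ring $K'\otimes_KE_i$ is a localization of $T\otimes B_i$ and is finite over $K'$, so it is a field. Thus Lemma \ref{lem:generic descent} applies to $Y$ and $K\to K'$.

Put $M_1=(0:_{\overline{M}}Q)$. Since $QL_0=0$, we have $L_0\subseteq(M_1)_T$. So $(L_0)_{\fQ}$ is a nonzero stable subspace of $K'\otimes Y$, and it equals $K'\otimes Z$ for a stable subspace $Z\subseteq Y$. Let $N_0\subseteq M_1$ be the preimage of $Z$, a stable submodule with generic fibre $Z$.

The $A$-module $M_1/N_0$ is torsion-free, so it embeds in a free module. Hence $(M_1)_T/(N_0)_T$ is torsion-free over $T/QT$. It follows that $L_0\subseteq(N_0)_T$, and the quotient is torsion.

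Lemma \ref{lem:c} now gives a nonzero $c\in A$ and an integer $j$ with $c^j(N_0)_T\subseteq L_0$. Let $N_1=(c^jN_0)^\star$. By Lemma \ref{lem:base change}(a),
$$(N_1)_T=\big(c^j(N_0)_T\big)^\star\subseteq L_0 .$$
The left side is stable and nonzero, and $L_0$ is simple. So $(N_1)_T=L_0$.
\end{proof}

\begin{thm}\label{thm:algorithm}
Let $M$ be a Cartier module over a finitely generated $\Fp$-algebra $R$. There is an algorithm which computes a neighbourhood $(R',P')$ such that $R'\otimes M$ is settled at $P'$. Hence one can list $\Lambda(M_T)$, each member being given by generators in $R'\otimes M$.
\end{thm}

\begin{proof}
Start with $(R_0,P_0)=(R,P)$, and write $M_i=R_i\otimes M$. Given $(R_i,P_i)$, do the following.
\begin{enumerate}
\item[(1)] List $\Lambda(M_i)$ by Proposition \ref{prop:global}. Compute the algebras $B(N,Q)$ for $M_i$ with $Q\subseteq P_i$, making any choices of $\kappa_0$.
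\item[(2)] By Lemma \ref{lem:split}, find a neighbourhood $(R_{i+1},P_{i+1})$ of $P_i$ over which they all split.
\item[(3)] Stop if $\Lambda((M_{i+1})_{P_{i+1}})$ and $\Lambda((M_i)_{P_i})$ have the same number of elements. Otherwise repeat.
\end{enumerate}
The posets in (3) form an ascending chain inside $\Lambda(M_T)$, which is finite by Theorem \ref{thm:BB}. So the procedure stops.

We claim that $M_{i+1}$ is settled at $P_{i+1}$ when it does. Consider a pair $(N',Q')$ for $M_{i+1}$ with $Q'\subseteq P_{i+1}$. By (3), near $P_{i+1}$ the module $N'$ is the base change of some $N\in\Lambda(M_i)$. So $M_{i+1}\langle N'\rangle$ is there the base change of $M_i\langle N\rangle$, and $Q'$ is minimal over $QR_{i+1}$ for some $Q\in\Ass M_i\langle N\rangle$.

As $R_{i+1}$ is \'etale over $R_i$, we get $Y(N',Q')=k(Q')\otimes_{k(Q)}Y(N,Q)$. Give $k(Q')$ the base change of $\kappa_0$. Then $B(N',Q')$ is a direct factor of the normal ring $R_{i+1}\otimes B(N,Q)$, which is split by (2). This proves the claim, and Theorem \ref{thm:descent} gives the last assertion.
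\end{proof}

For strict completions the answer can be found at all points at once.

\begin{thm}\label{thm:strata}
Let $M$ be a Cartier module over a finitely generated $\Fp$-algebra $R$. One can compute a finite partition of $\Spec R$ into locally closed sets, on each of which the following data attached to $\widetilde{R}_P\otimes M$ do not depend on $P$:
\begin{enumerate}
\item[(a)] the poset of pure submodules, up to isomorphism,
\item[(b)] the ranks of the composition factors,
\item[(c)] whether every stable submodule is pure.
\end{enumerate}
\end{thm}

\begin{proof}
By Noetherian induction it is enough, given $P$, to compute a dense open subset of $V(P)$ on which the data are constant. Take $(R',P')$ from Theorem \ref{thm:algorithm}, with $T=\widetilde{R}_P$, and let $M'=R'\otimes M$. We can find $s\in R'\setminus P'$ with the following properties, for all $N,N_1\in\Lambda(M')$ and all $Q\in\Ass M'\langle N\rangle$.
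\begin{enumerate}
\item[(1)] If $Q\not\subseteq P'$, then $s\in Q$.
\item[(2)] If $N\subseteq N_1$ at $P'$, then $N_s\subseteq(N_1)_s$.
\item[(3)] If $\Nil(M'/N)_{P'}=0$, then $\Nil(M'/N)_s=0$.
\item[(4)] If $Q\subseteq P'$ and $B_i$ is a factor of $B(N,Q)$, then $\Spec(B_i/P'B_i)_s\to\Spec(R'/P')_s$ is universally injective.
\end{enumerate}
To see that (4) can be arranged, note that $k(P')\otimes B_i$ is Artinian local with purely inseparable residue field, because $B(N,Q)$ is split. So some $p^m$th power of each algebra generator of $B_i/P'B_i$ lies in the image of $(R'/P')_s$, for suitable $s$.

Let $P''\supseteq P'$ be a prime not containing $s$. By (1) and (4), $M'$ is settled at $P''$. By (2), $\Lambda(M'_{P''})\cong\Lambda(M'_{P'})$. Theorem \ref{thm:descent} now shows that (a) is the same at $P'$ and $P''$.

The composition factors at both points are base changes of the same subquotients of $M'$. By (1) their ranks are measured at the same primes $Q$, which gives (b). Every stable submodule of a Cartier module is pure if and only if every quotient by a pure submodule is reduced, so (3) gives (c).

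Finally, the image in $V(P)$ of the set of such $P''$ contains a dense open subset, which can be computed.
\end{proof}

\section{$F$-module and $D$-module lengths}\label{sec:lengths}

We now translate these results into statements about $F$-modules, and then pass to $D$-modules.

\begin{notation}\label{not:S}
Let $S=k[x_1,\dots,x_n]$ with $k$ a finite field. Let $T$ be one of $S$, $\widehat{S}_P$ and $\widetilde{S}_P$, where $P$ is any prime of $S$. Let $F^{j*}$ denote base change along the $j$th Frobenius map. Put $D_j=\End_{T^{p^j}}(T)$ and $D=\bigcup_jD_j$.
\end{notation}

For $P=(x_1,\dots,x_n)$ the two completions are $k[\![x_1,\dots,x_n]\!]$ and $\Fbar[\![x_1,\dots,x_n]\!]$. For these rings, and for $S$, the ring $D$ is the usual ring of differential operators over the ground field.

An $F$-finite $F$-module $\cM$ is given by a generating morphism $\beta:M\to F^*M$ with $M$ finitely generated, so that $\cM=\varinjlim F^{j*}M$ \cite{Lyu}. Fix a generator $\Phi$ of $\Hom_S(F_*S,S)$. Then $\kappa=(\Phi\otimes1)\circ\beta$ makes $M$ a Cartier module of level one, compatibly with base change to $T$. For a submodule $N$, the module $\kappa^jN$ is the smallest submodule $N_1$ such that $N$ maps into $F^{j*}N_1$.

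We use two known facts, over $T$.
\begin{enumerate}
\item[(F1)] Sending $N$ to the $F^e$-module it generates identifies $\Lambda(M,\kappa^e)$ with the poset of $F^e$-submodules of $\cM$ (cf.~\cite[Section 2]{Lyu} and \cite[Theorem 5.15]{BB}).
\item[(F2)] The ring $D$ acts on $\cM$ through the actions of $D_j$ on $F^{j*}M$. The $D_j$-submodules of $F^{j*}M$ are exactly the modules $F^{j*}N$ with $N\subseteq M$ (cf.~\cite[Section 5]{Lyu} and \cite{ABL}).
\end{enumerate}
By (F2), if $D_iu=F^{i*}N$, then the image of $u$ in $F^{(i+j)*}M$ generates $F^{(i+j)*}(\kappa^jN)$ over $D_{i+j}$.

Blickle \cite{Bli} compared $D$-module length with $F^e$-module length for large $e$, for algebras essentially of finite type over a perfect field. We need a version which holds over complete rings and has an explicit $e$. For a field $K$ write $K^\infty=\bigcap_jK^{p^j}$.

\begin{prop}\label{prop:D}
Let $C$ be a simple Cartier module of level one over $T$, with associated prime $\fQ$ and rank $r$, and let $K=k(\fQ)$. Assume one of the following:
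\begin{enumerate}
\item[(a)] $K^\infty=\mathbb{F}_{p^f}$, and $e$ is divisible by $f\cdot|\GL_r(\Fp)|$;
\item[(b)] $K^\infty=\Fbar$, and $e$ is divisible by $r$.
\end{enumerate}
Then the $F$-module $\cC$ generated by $C$ is a finite sum of $F^e$-submodules which are simple $D$-modules.
\end{prop}

\begin{proof}
The map $\kappa$ acts on $\Lambda(C,\kappa^e)$ preserving inclusions, and its $e$th power is the identity. So it permutes the minimal nonzero members, and their sum is all of $C$. Let $C_0$ be one of them; it is simple for $\kappa^e$. It suffices to prove that the $F^e$-module $\cC_0$ generated by $C_0$ is a simple $D$-module.

A nonzero element of $\cC_0$ generates $F^{ei*}N$ over $D_{ei}$, for some $i$ and some nonzero $N\subseteq C_0$. By the remark after (F2), it is enough to show that $\kappa^{ej}N=C_0$ for all large $j$.

We first prove this at $\fQ$. Apply Section \ref{sec:generic} to $Y=C_{\fQ}$ in level one. Let $L$ be the splitting field of $\cE(Y)$, and let $G\subseteq\GL_r(\Fp)$ be its Galois group. Since $L/K$ is separable, $L^\infty\cap K=K^\infty$. So $L^\infty/K^\infty$ is Galois, and its group is a quotient of $G$. Therefore $L^\infty\subseteq\mathbb{F}_{p^e}$ in case (a), and $L^\infty=\Fbar$ in case (b).

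Put $Z_j=(\kappa^jN)_{\fQ}$. Then $Z_0\neq0$ and $\kappa Z_j=Z_{j+1}$. By Lemma \ref{lem:perp}, $\dim Z_j\leq\dim Z_{j+1}$, and when equality holds $Z_j^\perp$ is spanned by $\varphi(Z_{j+1}^\perp)$. Equality holds for all large $j$.

In a basis of $\Sol(Y)$, the map $\varphi$ raises coordinates to the $p$th power. So for large $j$ the reduced row echelon matrix of $L\otimes Z_j^\perp$ is the entrywise $p$th power of that of $L\otimes Z_{j+1}^\perp$. Hence its entries lie in $L^\infty$. Fix such a $j$ divisible by $e$, so that $0\neq Z_j\subseteq(C_0)_{\fQ}$.

In case (a) the entries lie in $\mathbb{F}_{p^e}$, so $Z_{j+e}=Z_j$. Thus $Z_j$ is stable under $\kappa^e$, and it equals $(C_0)_{\fQ}$.

In case (b), $\Sol(Y)$ is a simple $\Fp[G]$-module by \eqref{eq:galois}. Its endomorphism field has degree dividing $r$, so every simple quotient of $\mathbb{F}_{p^e}\otimes\Sol(Y)$ is absolutely simple. By \eqref{eq:galois} in level $e$, the space $(C_0)_{\fQ}^\perp$ comes from a maximal proper $G$-submodule of $\mathbb{F}_{p^e}\otimes\Sol(Y)$. This submodule remains maximal over $\Fbar$. The space $Z_j^\perp$ contains $(C_0)_{\fQ}^\perp$ and comes from a proper $G$-submodule of $\Fbar\otimes\Sol(Y)$. So again $Z_j=(C_0)_{\fQ}$.

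In both cases $\kappa^jN\supseteq cC_0$ for some $c\notin\fQ$. With $q=p^e$ we have
$$\kappa^{ei}(cC_0)=\kappa^{ei}(c\,\kappa^eC_0)=\kappa^{e(i+1)}(c^qC_0)\subseteq\kappa^{e(i+1)}(cC_0).$$
The union of this ascending chain is nonzero and stable under $\kappa^e$, so it is $C_0$. Hence $\kappa^{j+ei}N=C_0$ for all large $i$.
\end{proof}

\begin{thm}\label{thm:lengths}
With Notation \ref{not:S}, let $\cM$ be an $F$-finite $F$-module over $S$, given by a generating morphism. There is an algorithm which lists the $F^e$-submodules of $T\otimes\cM$ for any $e$, and which computes a composition series of $T\otimes\cM$ as a $D$-module. In particular, its $F$-module and $D$-module lengths are computable.
\end{thm}

\begin{proof}
The first assertion follows from (F1), together with Proposition \ref{prop:global} if $T=S$ and Theorem \ref{thm:algorithm} otherwise. These also give the composition factors $C$ of $M_T$ and their ranks. We check that for each $C$ we can compute an $e$ to which Proposition \ref{prop:D} applies.

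If $K_0$ is a finitely generated field over $\Fp$, then $K_0^\infty$ is the algebraic closure of $\Fp$ in $K_0$. It embeds in the residue field at any closed point of a normal affine model of $K_0$. So it is finite, and we can compute a multiple of its degree. This deals with $T=S$.

Otherwise, let $(S',P')$ be the neighbourhood found by Theorem \ref{thm:algorithm}. The associated prime of $C$ is $QT$, where $Q$ is one of the primes in Definition \ref{def:settled}. Let $A$ be the normalization of $S'/Q$. It is a factor of a split algebra, so $T\otimes_{S'}A$ is a normal local domain with fraction field $K=k(QT)$. Nonzero elements of $K^\infty$ have value zero at all height one primes of this domain. So $K^\infty$ is a subfield of the domain, and it embeds in $k_1^\infty$, where $k_1$ is the residue field.

If $T=\widehat{S}_P$, then $k_1$ is the residue field of $A$ at its prime over $P'$. It is finitely generated, so we are in case (a) and can compute a multiple of $f$. If $T=\widetilde{S}_P$, then $k_1$ is separable algebraic over a finitely generated field, so $k_1^\infty$ is algebraic over $\Fp$. Since $T$ contains $\Fbar$, we are in case (b).

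Take one $e$ which works for all $C$. By Proposition \ref{prop:D}, $T\otimes\cM$ has a finite filtration by $F^e$-submodules whose quotients are simple $D$-modules. By the Jordan--H\"older theorem, every composition series of $T\otimes\cM$ as an $F^e$-module is then one as a $D$-module. We obtain such a series from the first assertion.
\end{proof}

If $I=(f_1,\dots,f_s)$, then $\HH^i_I(\cM)$ is generated by the map of Koszul cohomology modules
$$\HH^i(f_1,\dots,f_s;M)\longrightarrow\HH^i(f_1^p,\dots,f_s^p;F^*M)$$
(cf.~\cite[Sections 1 and 2]{Lyu}), and its formation commutes with flat base change. So the theorem applies to all iterated local cohomology modules of $T$ with support in ideals extended from $S$. Finitely many polynomials over $\Fbar$ have their coefficients in a finite field, and so we obtain the following.

\begin{cor}\label{cor:GLN}
Let $A$ be the local ring at a closed point of a scheme of finite type over a finite field or over $\Fbar$. The generalized Lyubeznik numbers of $\widehat{A}$, with respect to any ideals of $A$, are computable.
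\end{cor}

\begin{thm}\label{thm:constructible lengths}
Let $\cM$ be as in Theorem \ref{thm:lengths}. One can compute a finite partition of $\Spec S$ into locally closed sets, on each of which the $F$-module and $D$-module lengths of $\widetilde{S}_P\otimes\cM$ are constant. The corresponding lengths of $\widehat{S}_P\otimes\cM$ are bounded independently of $P$.
\end{thm}

\begin{proof}
Theorem \ref{thm:strata} in level one deals with the $F$-module length. It also gives a bound $r_0$ for the ranks of the composition factors at all points. Let $e=r_0!$. By the proof of Theorem \ref{thm:lengths}, for every $P$ the $D$-module length of $\widetilde{S}_P\otimes\cM$ equals its $F^e$-module length. Now apply Theorem \ref{thm:strata} in level $e$.

For any $e'$, faithful flatness bounds the $F^{e'}$-module length of $\widehat{S}_P\otimes\cM$ by that of $\widetilde{S}_P\otimes\cM$, and hence by the $D$-module length of the latter. Both lengths of $\widehat{S}_P\otimes\cM$ are of this form for some $e'$.
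\end{proof}

\section{Frobenius stable submodules of local cohomology}

Our last application concerns the natural Frobenius action $F$ on the local cohomology modules $\HH^i_{\fm}(A)$ of a local ring $(A,\fm)$. We call a submodule $H'\subseteq\HH^i_{\fm}(A)$ \emph{$F$-stable} if $F(H')\subseteq H'$, and \emph{$F$-closed} if $F^{-1}(H')=H'$.

\begin{defi}[cf.~\cite{EH}]
The ring $A$ is \emph{$F$-anti-nilpotent} if every $F$-stable submodule of every $\HH^i_{\fm}(A)$ is $F$-closed. It is \emph{FH-finite} if every $\HH^i_{\fm}(A)$ has only finitely many $F$-stable submodules.
\end{defi}

Ma \cite{Ma} proved that $F$-pure rings have both properties. For graded rings, $F$-anti-nilpotence can be tested on Cartier modules without completing \cite{DMV}, but for general local rings it cannot \cite{Chu}.

Let $A=(S/I)_P$ with $S$ as in Notation \ref{not:S}, and let $T=\widehat{S}_P$ have dimension $d$. Let $M=\Ext_S^{d-i}(S/I,S)$, and let $\beta:M\to F^*M$ be induced by $S/I^{[p]}\to S/I$. Then $H=\HH^i_{\fm}(A)$ is the Matlis dual of $M_T$, and the linearization $F^*H\to H$ of Frobenius is dual to $\beta$ \cite[Proposition 3.1]{KMVZ}.

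Write $N^\perp\subseteq H$ for the annihilator of $N\subseteq M_T$. By duality, $F(N_1^\perp)\subseteq N^\perp$ if and only if $\beta(N)\subseteq F^*N_1$, that is, $\kappa N\subseteq N_1$. Hence
$$F^{-1}(N^\perp)=(\kappa N)^\perp .$$
So $F$-stable submodules of $H$ correspond to stable submodules of $M_T$, and $F$-closed ones to pure ones.

\begin{thm}\label{thm:antinilpotent}
Let $A$ be a local ring essentially of finite type over $\Fp$. There is an algorithm which lists the $F$-closed submodules of each $\HH^i_{\fm}(A)$, decides whether $A$ is $F$-anti-nilpotent, and decides whether $A$ is FH-finite.
\end{thm}

\begin{proof}
Theorem \ref{thm:algorithm} lists $\Lambda(M_T)$, which gives the first assertion. By Lemma \ref{lem:base change}(b), we can also compute $Z=\Nil(M_T/N)$ for each $N\in\Lambda(M_T)$, as the completion of a module over a neighbourhood. The stable submodules $N_1$ with $\underline{N_1}=N$ correspond to the stable submodules of $Z$. So $A$ is $F$-anti-nilpotent if and only if all these modules $Z$ vanish, for all $i$. It is FH-finite if and only if each of them has finitely many stable submodules. It remains to decide the latter.

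If $Z$ has infinite length, then so does some $\kappa^jZ/\kappa^{j+1}Z$. All submodules of this quotient are stable, so there are infinitely many. If $Z$ has finite length and $k(P)$ is finite, then $Z$ is a finite set.

Suppose that $Z$ has finite length and $k(P)$ is infinite. Define stable submodules by $Z_0=Z$ and $Z_{j+1}=PZ_j+\kappa Z_j$. By nilpotence, the quotient of $Z_j$ by a maximal proper stable submodule is killed by $\kappa$, and hence is isomorphic to $k(P)$. So every such submodule contains $Z_{j+1}$, and the chain descends to $0$. If some $Z_j/Z_{j+1}$ has dimension at least two, its subspaces give infinitely many stable submodules. Otherwise the $Z_j$ are the only stable submodules of $Z$.
\end{proof}

Chua \cite{Chu} also shows that $F$-anti-nilpotence does not pass to localizations. For strict completions we still have the following.

\begin{cor}
Let $A$ be a finitely generated $\Fp$-algebra. The set of primes $P$ for which $\widetilde{A}_P$ is $F$-anti-nilpotent is constructible and can be computed.
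\end{cor}

\begin{proof}
Write $A=S/I$. The duality above holds over $\widetilde{S}_P$ as well. Apply Theorem \ref{thm:strata}(c) to the finitely many nonzero modules $\Ext^j_S(A,S)$.
\end{proof}

\end{document}
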